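# Pullback attractors of the 3D Navier–Stokes equations: the sharp range of topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vorotnikov constructed minimal pullback attractors for the three-dimensional Navier–Stokes equations with force in $L^2_{\rm loc}(\mathbb R;V^*)$, with attraction in negative Sobolev norms. We double the admissible exponential growth rates of the force and the data, and obtain attraction in $L^p_{\rm loc}(H)$ for every $p<\infty$. Our main result settles the endpoint, where only conditional theorems were known: on every bounded domain there are arbitrarily small forces whose pullback attractor is not compact in $H$. The proof constructs a Leray–Hopf solution, with force in $L^2_tV^*$, whose kinetic energy concentrates at a point and disappears in finite time.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a nonempty bounded open set with arbitrary boundary. Consider
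$$\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0. \tag{1}$$
Let $\mathcal V$ be the set of smooth, compactly supported, divergence-free fields in $\Omega$, and let $H,V,V_\beta$ be its closures in $L^2,H^1,H^\beta$. We write $\|\cdot\|$ for the $L^2$ norm and give $V$ the norm $\|\nabla u\|$. Put $\sigma=\nu\lambda_1$, where $\lambda_1$ is the first Stokes eigenvalue. Throughout, $f\in L^2_{\rm loc}(\mathbb R;V^*)$.

A *weak solution* belongs to $C_w(H)\cap L^2_{\rm loc}(V)$ and satisfies (1) against test fields in $\mathcal V$. Define
$$J_\gamma(u;\tau,t)=e^{2\gamma t}\|u(t)\|^2-e^{2\gamma\tau}\|u(\tau)\|^2+2\int_\tau^te^{2\gamma s}\big(\nu\|\nabla u\|^2-\gamma\|u\|^2-\langle f,u\rangle\big)\,ds .$$
This quantity is additive over adjacent intervals. Let $\mathcal S_\tau$ be the set of weak solutions on $[\tau,\infty)$ with $J_\gamma(u;\tau,t)\le0$ for all $t\ge\tau$ and $0\le\gamma\le\sigma$. The case $\gamma=0$ is the Leray–Hopf energy inequality. The case $\gamma=\sigma/2$ shows that $\mathcal S_\tau$ is a subclass of the admissible solutions of [19].

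The *strong energy inequality* requires $J_0(u;s,t)\le0$ for $s=\tau$ and almost every $s>\tau$, and all $t\ge s$. Galerkin's method gives such a solution for every datum in $H$ (cf. [18]). Every such solution lies in $\mathcal S_\tau$, because $M(t)=J_0(u;\tau,t)$ satisfies
$$J_\gamma(u;\tau,t)=e^{2\gamma t}M(t)-2\gamma\int_\tau^te^{2\gamma s}M(s)\,ds\le e^{2\gamma\tau}M(t)\le0 .$$

### Previous results

Vorotnikov [19] assumed
$$\int_{-\infty}^0e^{\sigma t}\|f\|_{V^*}^2\,dt<\infty. \tag{2}$$
He obtained a minimal pullback trajectory attractor and a minimal pullback attractor. They attract data of size $o(e^{\sigma|\tau|/2})$ prescribed at time $\tau\to-\infty$. Compactness and attraction hold in $V_\beta^*$, $0<\beta\le1$.

In two dimensions, (2) gives compactness and attraction in $H$, the case $\beta=0$ [2]. There, $\sigma$ in (2) may be replaced by any exponent below $2\sigma$ [10].

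In three dimensions, the general results in $H$ are conditional. Following Ball [1] and Rosa [15], Cheskidov–Kavlie [4], Cheskidov–Lu [5] and Lu [13] obtained strongly compact pullback, uniform and trajectory attractors. They work on the torus with normal forces, a class containing all time-periodic forces. They *assume* that complete trajectories are continuous in $H$.

Cheskidov and Luo [6] constructed a solution with an energy jump and force in $L^{2-\epsilon}_tH^{-1}$, and raised the case $L^2_tH^{-1}$. The blow-up solutions of Galdi and Gazzola [9] satisfy the energy equality. OpenAI's blow-up theorem with smooth forcing (see [12]) concerns unbounded velocity. To my knowledge, no energy jump was known with a force in $L^2_tV^*$.

### New results

Write $f=f_1+f_2$, where $f_1$ is the component in the first Stokes eigenspace. Let $\mathcal D$ consist of the families of nonempty bounded sets $D_\tau\subset H$ with $\sup_{a\in D_\tau}\|a\|=o(e^{\sigma|\tau|})$ as $\tau\to-\infty$.

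**Theorem 1.** *Assume*
$$\int_{-\infty}^0\big(e^{\sigma t}\|f_1\|+e^{2\sigma t}\|f_2\|_{V^*}^2\big)\,dt<\infty. \tag{3}$$
*There is a nonempty set $\mathcal K$ of weak solutions on $\mathbb R$ with the following properties. For every compact interval $I$, $0<\beta\le1$ and $1\le p<\infty$, the set $\mathcal K|_I$ is compact in $\mathcal X=C(I;V_\beta^*)\cap L^p(I;H)$, and for every $D\in\mathcal D$,*
$$\lim_{\tau\to-\infty}\ \sup\{\operatorname{dist}_{\mathcal X}(u,\mathcal K):u\in\mathcal S_\tau,\ u(\tau)\in D_\tau\}=0 .$$
*The families $\mathcal U_t=\{u(t+\cdot)|_{[0,\infty)}:u\in\mathcal K\}$ and $\mathcal A_t=\{u(t):u\in\mathcal K\}$ are the minimal pullback trajectory $\mathcal D$-attractor and the minimal pullback $\mathcal D$-attractor in the sense of [19]. Moreover $\mathcal A\in\mathcal D$.*

Condition (3) holds if (2) holds with any exponent below $2\sigma$. It also allows $\|f(t)\|_{V^*}\sim e^{\sigma|t|}/t^2$ as $t\to-\infty$. Theorem 1 uses standard compactness arguments. The main result is that its range of topologies is sharp.

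**Theorem 2.** *Let $\Omega$ and $\nu>0$ be arbitrary.*

*(a) For every $\epsilon>0$ there are a force $f$ with compact time support and $\|f\|_{L^2(\mathbb R;V^*)}<\epsilon$, times $t_*<T$, and weak solutions $u_k$ on $\mathbb R$ such that:*

- *$u_k(\tau)=0$ and $u_k\in\mathcal S_\tau$ for every $\tau\le t_*$;*
- *the sequence $u_k(T)$ has no subsequence converging in $H$.*

*Hence no compact subset of $H$ pullback attracts even the zero datum at time $T$, and $\mathcal A_T$ is not compact in $H$. Theorem 1 is false for $\beta=0$ and for $p=\infty$, and Vorotnikov's theorem is false for $\beta=0$.*

*(b) There are a time-periodic force and a time-periodic weak solution that satisfies the energy inequality between any two times, but whose range is not relatively compact in $H$.*

Part (b) shows that the continuity hypothesis of the conditional theorems can fail, even under the strong energy inequality. For that force there is also no compact uniformly attracting set in $H$.

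Both parts follow from one construction. Put $\mathcal E(u)=\partial_tu+\operatorname{div}(u\otimes u)$.

**Theorem 3.** *Let $B\Subset\Omega$ be a ball with centre $x_0$, and let $E>0$. There is a divergence-free field $u$ on $\mathbb R^3\times(-\infty,0)$, supported in $B$ and vanishing for $t\le t_*$, which is smooth in $x$, continuous and locally piecewise smooth in $t$, and satisfies*
$$\int_{-\infty}^0\big(\|\nabla u\|^2+\|\mathcal E(u)\|_{V^*}^2\big)\,dt<\infty,\qquad |u(t)|^2dx\rightharpoonup E\,\delta_{x_0}\quad(t\uparrow0).$$

**Scope.** The forces are time dependent and are only claimed to lie in $L^2_{\rm loc}(V^*)$, the class used in [19]. Nothing is asserted for zero or stationary forces. The solutions in Theorem 2(a) satisfy the energy inequality from the initial time, but not the strong one. I do not decide whether a single section $\mathcal A_T$ can be noncompact in that smaller class.

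**Sources of ideas.** The construction uses affine flows in ellipsoids (Dirichlet and Riemann; see [3]), strained vortices [14], thin cut-off layers [11], oscillations generating a prescribed stress [7], and the corrector for cellular flows [8]. Passing energy down one scale at a time is in the spirit of [17, 6]. Restarting a solution at an energy jump was suggested in [6].

## 2. Proof of Theorem 1

Let $u\in\mathcal S_\tau$, and let $u^\perp$ be its component orthogonal to the first eigenspace. The spectral gap gives $\nu\|\nabla u\|^2-\sigma\|u\|^2\ge c\|\nabla u^\perp\|^2$. Also
$$\langle f,u\rangle\le\|f_1\|\|u\|+\|f_2\|_{V^*}\|\nabla u^\perp\|.$$
Thus $J_\sigma\le0$ and Young's inequality yield
$$\sup_{\tau\le s\le t}e^{2\sigma s}\|u(s)\|^2+\int_\tau^te^{2\sigma s}\|\nabla u^\perp\|^2ds\le C\big(e^{2\sigma\tau}\|u(\tau)\|^2+\varrho(t)\big), \tag{4}$$
where
$$\varrho(t)=\Big(\int_{-\infty}^te^{\sigma s}\|f_1\|\,ds\Big)^2+\int_{-\infty}^te^{2\sigma s}\|f_2\|_{V^*}^2\,ds .$$

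Call $u_k\in\mathcal S_{\tau_k}$ a *pullback sequence* if $\tau_k\downarrow-\infty$ and $e^{\sigma\tau_k}\|u_k(\tau_k)\|\to0$. By (4) and (1), on a compact interval $I$ every pullback sequence eventually lies in one fixed bounded subset of
$$L^\infty(I;H)\cap L^2(I;V)\cap W^{1,4/3}(I;V^*).$$
Such a set is relatively compact in $C(I;V_\beta^*)\cap L^2(I;H)$ [16, Corollary 4]. By interpolation it is relatively compact in every $\mathcal X$, and all these topologies agree on it.

Let $\mathcal K$ be the set of limits of pullback sequences that converge on all compact intervals. Diagonal arguments show that every pullback sequence has such a subsequence and that $\mathcal K$ is closed. So $\mathcal K$ is nonempty and compact. Strong $L^2(I;H)$ convergence shows that its elements are weak solutions. A failure of attraction would give a pullback sequence staying away from $\mathcal K$, which is impossible.

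The families $\mathcal U$ and $\mathcal A$ inherit compactness and attraction, and $\mathcal U$ is shift invariant by definition. Every pullback sequence starts in a member of $\mathcal D$: take $D_{\tau_k}=\{u_k(\tau_k)\}$ and $D_\tau=\{0\}$ otherwise. Every closed attracting family therefore contains its limit, which proves minimality. Finally, (4) gives $e^{2\sigma t}\|u(t)\|^2\le C\varrho(t)$ on $\mathcal K$. This is the local bound required in [19], and it shows $\mathcal A\in\mathcal D$. ∎

## 3. Theorem 3 implies Theorem 2

Put $\mathcal N(u)=\mathcal E(u)-\nu\Delta u$. For the field of Theorem 3, $f=\mathcal N(u)$ belongs to $L^2_tV^*$, and $u(t)\rightharpoonup0$ as $t\uparrow0$. Extend $u$ and $f$ by zero to $t\ge0$. Then $u$ is a weak solution on $\mathbb R$, and
$$J_\gamma(u;s,t)=-E\ \text{ if } s<0\le t,\qquad J_\gamma(u;s,t)=0\ \text{ otherwise.}$$
Repeating $(u,f)$ with a period greater than $|t_*|$ proves (b).

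For (a), note that replacing $u$ by $\lambda u(x,\lambda t)$ multiplies $\int\|\nabla u\|^2$ by $\lambda$ and $\int\|\mathcal E(u)\|^2_{V^*}$ by $\lambda^3$. So we may start from such a pair $(\bar u,f)$ on $(-\infty,0]$ with $\int\|f\|_{V^*}^2\le\epsilon^2/4$. Let $E_0>0$ be the energy it loses at $t=0$, and put $E=e^{-2\sigma}E_0$.

We extend $(\bar u,f)$ inductively, starting from $s_0=0$ and $d_0=1/2$. Suppose it is defined up to $s_k$, with $\bar u(s_k)\in V$. Steps 1 and 2 below each take time at most $d_k/2$, and each add at most $2^{-k-3}\epsilon^2$ to $\int\|f\|_{V^*}^2$.

*Step 1.* Join $\bar u(s_k)$ linearly to some $v_k\in\mathcal V$ during $[s_k,c_k]$, and put $f=\mathcal N(\bar u)$. If $\|v_k-\bar u(s_k)\|_V\le1$, then
$$\|f\|_{V^*}\le\frac{\|v_k-\bar u(s_k)\|_{V^*}}{c_k-s_k}+C\big(1+\|\bar u(s_k)\|_V^2\big).$$
Choose first $c_k-s_k$ small, and then $v_k$ close to $\bar u(s_k)$.

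*Step 2.* Choose a ball $B_k\Subset\Omega\setminus\operatorname{supp}v_k$ of radius at most $2^{-k}$. Take $u$ from Theorem 3 for $B_k$ and $E$, and set $b_k(t)=-u(c_k-t)$ for $t>c_k$. Then $\mathcal E(b_k)(t)=\mathcal E(u)(c_k-t)$. On a short interval after $c_k$, on which $E/2\le\|b_k\|^2\le2E$, put
$$f=\mathcal N(v_k+b_k)=\mathcal N(v_k)+\mathcal N(b_k).$$
Continue $\bar u$ from the datum $v_k$ by a Galerkin solution with this force. Pick $s_{k+1}$ in the interval with $\bar u(s_{k+1})\in V$, and keep $(\bar u,f)$ only up to $s_{k+1}$.

*Step 3.* Put $\phi_k=b_k(s_{k+1})\in\mathcal V$ and $M=\epsilon/\sqrt{2\nu}$. Choose $0<d_{k+1}\le d_k/2$ so small that
$$2d_{k+1}\big(\nu M\|\Delta\phi_k\|+M^2\|\nabla\phi_k\|_\infty\big)+\sqrt{2d_{k+1}}\,\epsilon\|\nabla\phi_k\|\le E/4. \tag{5}$$

Let $T=\lim s_k\le1$ and set $f=0$ after $T$. Define $u_k$ to be $\bar u$ up to $c_k$, then $v_k+b_k$ on $(c_k,s_{k+1}]$, and then a Galerkin continuation. Since $b_k(t)\rightharpoonup0$ as $t\downarrow c_k$, every $u_k$ is a weak solution with the same force $f$.

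Let $\tau\le t_*$ and $0\le\gamma\le\sigma$. We have $J_\gamma(u_k;\tau,t)=0$ for $t<0$, and $J_\gamma(u_k;\tau,t)\le-E_0$ for $0\le t\le c_k$. The jump after $c_k$ adds $e^{2\gamma c_k}E\le E_0$, and the continuation adds a nonpositive amount. Hence $u_k\in\mathcal S_\tau$, and the case $\gamma=0$ gives $\|u_k\|\le M$.

Now $(u_k(s_{k+1}),\phi_k)=\|\phi_k\|^2\ge E/2$ and $T-s_{k+1}\le2d_{k+1}$. Testing (1) with $\phi_k$ and using (5) gives $(u_k(T),\phi_k)\ge E/4$. But $\phi_k\rightharpoonup0$ in $H$, because the $\phi_k$ are bounded and the measures of their supports tend to zero. So no subsequence of $u_k(T)$ converges in $H$. ∎

## 4. Reduction of Theorem 3 to one cycle

The energy will be carried by a slender spheroid, outside which the fluid is almost at rest. A swirl inside it acts as a stretched spring. The spheroid contracts, and swirl energy becomes axial kinetic energy. When the spheroid is short, the swirl has little energy and can be removed cheaply. The two halves then exchange places, and a narrower swirl is switched on. The expansion converts the kinetic energy back into swirl, at half the original length. The new swirl fits inside a smaller spheroid, and the cycle restarts.

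### Scales and norms

Take $x_0=0$. For the cycle with index $n\ge n_0$, where $n_0$ is large, set
$$\kappa=n^{-2},\quad \mu=\kappa^{12},\quad L=2^{-n},\quad \delta=L^{1/2}/\mu,\quad \tau=L^3/\mu,\quad U=L/\tau .$$
From now on $\tau$ denotes this time scale. Note that $U^2L^3\delta^2=1$ and $\tau=\mu L^2\delta^2$. Constants $C$ do not depend on $n$.

Within a cycle write $x=(\delta X,z)$, $R=|X|$ and $r=\delta R$, and use the cylindrical frame $e_r,e_\varphi,e_3$. The operators $\nabla$, div, curl and the Leray projection $\mathbb P$ on $\mathbb R^3$ refer to $x$. Let $\|\cdot\|_0$ be the norm of $L^2(dX\,dz)$, and put
$$\|Z\|_*=\sup\Big\{\int Z\cdot\phi\,dX\,dz:\ \phi\in C_c^\infty,\ \operatorname{div}\phi=0,\ \|\delta\nabla\phi\|_0^2+(L\delta)^2\|\phi\|_0^2\le1\Big\}.$$
This seminorm vanishes on gradients. The physical field $\tilde u=Uu(x/L,t/\tau)$ satisfies
$$\|\tilde u\|=\|u\|_0,\qquad \int\|\nabla\tilde u\|^2=\mu\int\|\delta\nabla u\|_0^2,\qquad \int\|\mathcal E(\tilde u)\|_{V^*}^2\le\frac C\mu\int\|\mathcal E(u)\|_*^2 . \tag{6}$$

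With $[Z]=\|Z\|_{L^2_zL^1_X}$ we have
$$\|\operatorname{div}M\|_*\le\delta^{-1}\|M\|_0,\qquad \|Z\|_*^2\le Cn[Z]^2+C\delta^2\|Z\|_0^2 . \tag{7}$$
For the second bound, a Fourier transform in $X$ gives
$$\|Z\|_*^2\le C\iint\frac{|\hat Z(K,z)|^2}{|K|^2+(L\delta)^2}\,dK\,dz .$$
Split the integral at $|K|=(L\delta)^{-1}$ and use $|\log(L\delta)|\le Cn$.

A family of functions is *tame* if each of its derivatives in $(X,z,t)$, including the zeroth, is bounded by $Cn^C$, with $C$ depending on the order. Time derivatives are taken separately on the five phases defined in Section 5. The symbol $\mathcal O(\delta^a)$ denotes a quantity bounded by $Cn^C\delta^a$. For $a>0$ this is smaller than every power of $\kappa$.

Write $Z\approx Z'$ if $\int\|Z-Z'\|_*^2\,dt\le C\kappa^{13}$. Let $\mathcal Q=\{|z|\le1,\ R\le\kappa^{-5}\}$. By (7),
$$Z=\mathcal O(1),\quad \operatorname{supp}Z\subset\mathcal Q,\quad \int[Z]^2dt\le C\kappa^{14}\quad\Longrightarrow\quad Z\approx0. \tag{8}$$

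**Proposition 4.** *For large $n$ there is a divergence-free field $u=\mathbb P(we_3)+u^\sharp$ on an interval $[-T_-,T_+]\subset[-3,3]$, smooth in $x$, and continuous and piecewise smooth in $t$. The function $w$ is tame, $w$ and $u^\sharp$ are supported in $\mathcal Q$, and:*

1. *$\int\|\delta\nabla u\|_0^2\,dt\le C\kappa^{-11}$ and $\mathcal E(u)\approx0$.*
2. *Uniformly in $t$, $\|u\|_0^2\to4\pi/15$ and $\|\mathbb P(we_3)-we_3\|_0\to0$ as $n\to\infty$.*
3. *At both endpoints $w=0$. In physical variables, the final state of cycle $n$ is the initial state of cycle $n+1$.*

**Proof of Theorem 3.** Concatenate the physical cycles. Their durations are summable, so we may let them accumulate at $t=0$. By (6), cycle $n$ contributes at most $C\kappa=Cn^{-2}$ to the integral in Theorem 3. The physical image of $\mathcal Q$ lies in $\{|x|\le2L\}$, so item 2 gives concentration with $E=4\pi/15$.

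It remains to localize. Let $m$ be the physical version of $we_3$. Then $\mathbb Pm=\operatorname{curl}a$, where $a=(-\Delta)^{-1}\operatorname{curl}m$. Fix $\chi_0\in C_c^\infty(B)$ equal to $1$ on $\frac12B$, and subtract $d=\operatorname{curl}((1-\chi_0)a)$ from $\tilde u$. The result is supported in $B$. The field $d$ vanishes on $\frac12B$, and on $\Omega\setminus\frac12B$ the Newtonian kernel gives
$$|d|+|\nabla d|+|\tilde u|\le C\|m\|_{L^1},\qquad |\partial_td|\le C\|\partial_tm\|_{L^1}.$$
By tameness,
$$\|m\|_{L^1}+\tau\|\partial_tm\|_{L^1}\le Cn^CUL^3\delta^2\le Cn^CL^2 .$$
The additional contribution of cycle $n$ is thus at most $Cn^CL^4/\tau\le Cn^C2^{-n}$, which is summable. The limit measure is unchanged. Finally, attach a linear ramp from zero to the first state, and obtain any $E$ by the scaling $\lambda u(x,\lambda t)$. ∎

## 5. Proof of Proposition 4

Fix a smooth nondecreasing function $\omega$ with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$. Put $h=h_n=\kappa^{130}$.

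### 5.1. The half-length of the spheroid

Let $c=\sqrt{1-\kappa}$, $\ell_-=1$, $\ell_+=\frac12$, and
$$g_\pm=\frac1{2\ell_\pm},\qquad t_\pm=\frac{\kappa\ell_\pm}c,\qquad T_\pm=t_\pm+\frac c{g_\pm}.$$
Put $\rho(t)=\kappa^9\big(1-\omega(8|t|/\kappa)\big)$ and $j=c\rho$. Define
$$\ell(t)=\begin{cases}\sqrt{c^2t^2+\rho^2},&-t_-\le t\le t_+,\\[2pt] \ell_\pm-\frac12g_\pm(T_\pm-|t|)^2,&t_\pm\le\pm t\le T_\pm.\end{cases}$$
This function is $C^1$, and
$$\kappa^9\le\ell\le1,\qquad |t|\le C\ell,\qquad |\dot\ell|+\ell|\ddot\ell|+|j|/\ell\le C. \tag{9}$$

There are five phases:

- two *spring phases*, $t_\pm\le\pm t\le T_\pm$;
- two *switching phases*, $t_\pm-h\le\pm t\le t_\pm$;
- the *flip phase* between them.

We write $g=g_\pm$ when $\pm t>0$. In a spring phase, $\ell\ge\kappa/2$, $\ddot\ell=-g$ and $\dot\ell^2+2g\ell=1$. In a switching phase, $\kappa/4\le\ell\le\kappa$ and $\ddot\ell=j=0$. On $[-t_-,t_+]$, differentiation gives
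$$|\ddot\ell-j^2\ell^{-3}|+|j'|/\ell\le C\kappa^7\,\mathbf 1_{\{\kappa/8\le|t|\le\kappa/4\}},\qquad \dot\ell^2+j^2\ell^{-2}=1+O(\kappa). \tag{10}$$

### 5.2. The base flow

Put
$$\alpha=\dot\ell/\ell,\qquad \zeta=z/\ell,\qquad A=1-\zeta^2,\qquad \xi=\ell R^2/A,\qquad \theta=\kappa^8\ell^{3/2}.$$
The *body* is $\mathcal B=\{A>0,\ \xi<1\}$. It is the unit ball in the coordinates $y=(\sqrt\ell X,\zeta)$, and $dX\,dz=dy$. It consists of three parts:

- the *tips*, $A\le2h$;
- the *layer*, $A>2h$ and $1-2\theta\le\xi<1$;
- the *core*, $A>2h$ and $\xi<1-2\theta$.

Define $w=0$ outside $\mathcal B$, and in $\mathcal B$ set
$$w=\alpha z\,\chi\,\omega(A/h),\qquad \chi=\omega\big((1-\xi)/\theta\big).$$
Then $w$ is tame. Let $u^\flat=\mathbb P(we_3)$. For every $z$ we have $\int|\nabla_Xw|^2dX\le C/\theta$. Since $\mathbb P$ commutes with derivatives and is an $L^2$ contraction, (9) gives
$$\int\|\delta\nabla u^\flat\|_0^2\,dt\le C\int\frac\ell\theta\,dt+\mathcal O(\delta^2)\le C\kappa^{-8}. \tag{11}$$

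Let $v=-\nabla_X\Delta_X^{-1}\partial_zw$, the radial field with $\operatorname{div}_Xv=-\partial_zw$. We claim that
$$u^\flat=(\delta v,w)+\mathsf e,\qquad \|\mathsf e\|_\infty=\mathcal O(\delta^{3/2}). \tag{12}$$
Let $(K,k_3)$ be dual to $(X,z)$ and put $s=\delta|k_3|/|K|$. The symbol of $\mathbb P$ gives
$$|\hat{\mathsf e}|\le\frac{s^3+s^2}{1+s^2}|\hat w|\le2s^{3/2}|\hat w| .$$
Since $|K|^{-3/2}$ is locally integrable in $\mathbb R^2$, and $w$ is tame with support in $\mathcal Q$, (12) follows. As $\mathbb P$ is an orthogonal projection, we also get
$$\|u^\flat-we_3\|_0^2=-\int w\,\mathsf e\cdot e_3\,dX\,dz=\mathcal O(\delta^{3/2}). \tag{13}$$

**Lemma 5.** $\mathcal E(u^\flat)\approx\ddot\ell\,\zeta\,\mathbf 1_{\mathcal B}\,e_3$.

*Proof.* Modulo gradients, $\mathcal E(u^\flat)$ equals
$$\partial_tw\,e_3+\operatorname{curl}(we_3)\times u^\flat=(\partial_tw+u^\flat\cdot\nabla w)e_3-u^\flat_3\nabla w .$$
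The term $w\nabla w$ is a gradient. The terms containing $\mathsf e$ are $\mathcal O(\delta^{1/2})$ and supported in $\mathcal B$. Hence
$$\mathcal E(u^\flat)\approx(Dw)e_3,\qquad D=\partial_t+v\cdot\nabla_X+w\partial_z .$$
We apply (8) to $Z=Dw-\ddot\ell\zeta\mathbf 1_{\mathcal B}$. It vanishes outside $\mathcal B$. It also vanishes in the core, where $w=\alpha z$ and $v=-\alpha X/2$.

*The layer.* Let $a=A/\ell$ and $\Phi=\int_0^\xi\chi\,d\xi'$. We have $a_t+(\alpha za)_z=0$. Incompressibility gives
$$D(R^2)=-\partial_z(\alpha za\Phi)=a_t\Phi+w\xi a_z .$$
Since $\xi=R^2/a$, it follows that
$$D\xi=\frac{a_t}a(\Phi-\xi),\qquad |D\xi|\le\frac{C\theta}{\ell A}.$$
With (9) and $|\dot\theta|/\theta\le C/\ell$, this yields $|Z|\le C/(\ell A)$. Each section of the layer has $X$-area $2\pi\theta A/\ell$, and $|z|\le\ell$. The contribution to $[Z]^2$ is therefore at most $C\theta^2\ell^{-3}=C\kappa^{16}$.

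*The tips.* Here
$$|w_t|+|w_z|+|v|/R\le\frac C{\ell\theta h},\qquad |Rw_R|\le\frac C\theta .$$
So $|Z|\le C/(\ell\theta^2h)$. The sections have area at most $Ch/\ell$, and the total length is at most $Ch\ell$. The contribution to $[Z]^2$ is at most $Ch\ell^{-3}\theta^{-4}\le C\kappa^{17}$. ∎

In the core, $(\delta v,w)$ is the linear flow $u^0=\alpha(-x_1/2,-x_2/2,z)$. Our field $u^\sharp$ will be divergence free, supported in the core, and $\mathcal O(1)$. Its cross terms with $\mathsf e$ have seminorm $\mathcal O(\delta^{1/2})$, by (7) and (12). Consequently
$$\mathcal E(u^\flat+u^\sharp)\approx\ddot\ell\,\zeta\,\mathbf 1_{\mathcal B}\,e_3+\mathcal I(u^\sharp),\qquad \mathcal I(u^\sharp):=\mathcal E(u^0+u^\sharp)-\mathcal E(u^0). \tag{14}$$
In each phase we choose $u^\sharp$ so that the right side is $\approx0$ and $\int\|\delta\nabla u^\sharp\|_0^2\,dt\le C\kappa^{-11}$.

### 5.3. The flip phase

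Put
$$\chi_1=\omega\Big(\frac{1-|y|^2}{4\theta}\Big),\qquad \vartheta=\frac{j\chi_1}{\ell^2},\qquad u^\sharp=\vartheta\,\big(-\delta\ell^{-1/2}y_3,\ 0,\ \ell y_1\big).$$
Since $1-|y|^2=A(1-\xi)$ and $h<\theta$, this field is supported in the core. It is divergence free and vanishes for $|t|\ge\kappa/4$. It obeys the bound (11), because $\chi_1$ varies only in a shell of thickness $O(\theta)$.

Trajectories of $u^0+u^\sharp$ satisfy $\dot y=\vartheta(-y_3,0,y_1)$, and so preserve $|y|$. Their horizontal accelerations in $\mathcal B$ are $\mathcal O(\delta)$. Differentiating $z=\ell y_3$ twice shows that, on $\mathcal B$, the axial component of the right side of (14) is
$$Z=(\ddot\ell-j^2\chi_1^2\ell^{-3})\,y_3+\ell^{-1}\partial_t(j\chi_1)\,y_1 ,$$
where $\partial_t$ is taken at fixed $y$.

On the shell $1-|y|^2\le8\theta$ we have $|Z|\le C/\ell$. Its sections have $X$-area at most $C\theta/\ell$, so it contributes at most $C\theta^2\ell^{-3}=C\kappa^{16}$ to $[Z]^2$. Elsewhere $\chi_1=1$, and by (10) the contribution to $\int[Z]^2dt$ is at most
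$$C\kappa^{14}\int_{\kappa/8\le|t|\le\kappa/4}\frac{dt}\ell\le C\kappa^{14}.$$
Hence $\mathcal E(u)\approx0$ in this phase.

### 5.4. The swirl

Fix $F\in C_c^\infty(\frac14,\frac12)$ with
$$\int F^2\,d\xi=\tfrac12,\qquad \int\sqrt\xi\,F\,d\xi=0. \tag{15}$$
Let $q=U_{n+1}^2/U_n^2$, which lies in $[8,16]$ for large $n$. Put $F_-=F$ and $F_+(\xi)=\sqrt q\,F(q\xi)$. Both satisfy (15). With $h_-=h_n$ and $h_+=h_{n+1}$, define for $\pm t>0$
$$S_0=\sqrt{g\ell A}\;F_\pm(\xi)\,\omega\big(A/(4h_\pm)\big),\qquad S=\lambda(t)S_0 .$$
In the spring phases $\lambda=1$. In the switching phases $\lambda$ passes between $0$, at the end adjoining the flip phase, and $1$. More precisely, $\dot\lambda=\pm\beta(t)^2$, where $\beta\ge0$ is tame, compactly supported in the interior of the phase, and $\int\beta^2dt=1$.

The function $S$ is supported in $\{A\ge3h,\ \frac1{64}\le\xi\le\frac12\}$, which lies in the core. With $\varpi=S_R+S/R$ we have
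$$|S|/R+|\varpi|\le C\ell. \tag{16}$$
In particular $\|\delta\nabla(Se_\varphi)\|_0\le C$.

The quantities $\zeta$, $\xi$ and $RS_0$ are transported by $u^0$. Therefore
$$\mathcal I(Se_\varphi)=\dot\lambda S_0e_\varphi-\frac{S^2}re_r=\dot\lambda S_0e_\varphi+p_ze_3-\nabla p, \tag{17}$$
where
$$p=-\int_R^\infty\frac{S^2}{R'}\,dR'=-\lambda^2g\ell A\,P(\xi)\,\omega\big(A/(4h_\pm)\big)^2,\qquad P(\xi)=\frac12\int_\xi^\infty\frac{F_\pm^2}{\xi'}\,d\xi' .$$
The function $p$ is supported in $\mathcal B$, and $|p_z|\le C$. Where $A\ge8h$ and $\lambda=1$,
$$p_z=2g\zeta(P-\xi P'). \tag{18}$$

Two errors remain: $\dot\lambda S_0e_\varphi$ in the switching phases, and $(p_z-g\zeta\mathbf 1_{\mathcal B})e_3$ in the spring phases. We cancel both by small, rapidly oscillating fields.

### 5.5. An oscillation lemma

Work in one of these four phases. Let $\varepsilon=\delta^{1/2}$ and $k=N/\ell$, where $1\le N\le n^C$ is independent of time.

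A *profile* is a function of $(R,z,t,Y)$ that is $2\pi$-periodic in $Y\in\mathbb R^2$, tame in all its variables, and supported in the part of the core where $R\ge n^{-C}$. Vector profiles are written in the cylindrical frame. Let $\langle Z\rangle$ be the mean in $Y$, and put $\|Z\|_Y^2=\int\langle|Z|^2\rangle\,dX\,dz$. A profile defines a field through the substitution
$$Y=k\varepsilon^{-3}(r,z).$$
On such fields, $\partial_r$ acts as $k\varepsilon^{-3}\partial_{Y_1}+\varepsilon^{-2}\partial_R$, and the $z$-derivative acts as $k\varepsilon^{-3}\partial_{Y_2}+\partial_z$.

**Lemma 6.** *Let $\Psi,G,\Pi$ be mean-zero profiles. Put $W=(-\partial_{Y_2}\Psi,\partial_{Y_1}\Psi)$, and assume $W\cdot\nabla_YW=-\nabla_Y\Pi$. Then the divergence-free field*
$$u'=\operatorname{curl}(\varepsilon^4k^{-1}\Psi e_\varphi)+\varepsilon Ge_\varphi$$
*is $\mathcal O(\varepsilon)$ and satisfies*
$$\|\delta\nabla u'\|_0^2\le Ck^2\big(\|\nabla_YW\|_Y^2+\|\nabla_YG\|_Y^2\big)+\mathcal O(\varepsilon). \tag{19}$$
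*Moreover*
$$\mathcal I(Se_\varphi+u')-\mathcal I(Se_\varphi)=\frac{\partial_R(R^2\langle W_1G\rangle)}{R^2}\,e_\varphi+\frac{\partial_R(R\langle W_1W_2\rangle)}R\,e_3+\mathcal R, \tag{20}$$
*where*
$$\|\mathcal R\|_*^2\le Ck^{-2}\big(\|kW\cdot\nabla_YG+\varpi W_1\|_Y^2+\|SG/R\|_Y^2\big)+\mathcal O(\varepsilon). \tag{21}$$

*Proof.* Let $Z$ be a mean-zero scalar profile and put $\Theta=\nabla_Y\Delta_Y^{-1}Z$. Then
$$Z=\varepsilon^3k^{-1}\operatorname{div}(\Theta_1e_r+\Theta_2e_3)+\varepsilon Z', \tag{22}$$
where $Z'$ is another mean-zero profile. Thus $\int Z\,dX\,dz=\mathcal O(\varepsilon)$. Applying this to the mean-zero part of a square gives $\|Z\|_0^2=\|Z\|_Y^2+\mathcal O(\varepsilon)$ for every profile.

The frame is constant in the directions $e_r$ and $e_3$, so (22) also holds for vector profiles, with the divergence of a tensor. By (7), every mean-zero vector profile has $\|Z\|_*=\mathcal O(\varepsilon)$. Using this for $Z'$, together with $\|\Theta\|_Y\le\|Z\|_Y$, we obtain
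$$\|Z\|_*\le\varepsilon k^{-1}\|Z\|_Y+\mathcal O(\varepsilon^{3/2}). \tag{23}$$

Below, $Z$ denotes a mean-zero vector profile that may change from line to line. We have
$$u'=\varepsilon\mathbf W+\varepsilon^2Z,\qquad \mathbf W=W_1e_r+Ge_\varphi+W_2e_3 ,$$
which gives (19). The left side of (20) is the sum of three terms.

*Interaction with $u^0$.* Let $D^0=\partial_t+u^0\cdot\nabla$. The choice $k=N/\ell$ gives $D^0Y_2=0$ and $D^0Y_1=-\frac32\alpha kR/\varepsilon$. Hence
$$D^0u'+u'\cdot\nabla u^0=Z .$$

*Interaction with the swirl.* In cylindrical coordinates,
$$Se_\varphi\cdot\nabla u'+u'\cdot\nabla(Se_\varphi)=\varepsilon^{-1}\Big(\varpi W_1e_\varphi-\frac{2SG}Re_r\Big)+Z .$$

*Self-interaction.* Since $\operatorname{div}_YW=0$,
$$\begin{aligned}\operatorname{div}(u'\otimes u')&=\operatorname{div}\langle u'\otimes u'\rangle+\varepsilon^{-1}k\,W\cdot\nabla_Y\mathbf W+Z\\ &=\operatorname{div}\langle u'\otimes u'\rangle-\nabla(\varepsilon^2\Pi)+\varepsilon^{-1}k(W\cdot\nabla_YG)e_\varphi+Z .\end{aligned}$$
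The tensor $\langle u'\otimes u'\rangle$ equals $\varepsilon^2\langle\mathbf W\otimes\mathbf W\rangle$ plus $\varepsilon^3$ times a tame tensor. Its divergence therefore consists of the two explicit terms in (20), an $\mathcal O(\varepsilon)$ error, and a tame radial field $b(R,z,t)e_r$. With $\tilde b=-\int_R^\infty b\,dR'$, this last field equals $\nabla(\delta\tilde b)-\delta\tilde b_ze_3$, so its seminorm is $\mathcal O(\delta)$.

The terms $Z$ have seminorm $\mathcal O(\varepsilon)$. The remaining terms of order $\varepsilon^{-1}$ have mean zero, and (23) applied to them gives (21). ∎

In the remaining phases we take $u^\sharp=Se_\varphi+u'$.

### 5.6. The switching phases

Let $\Gamma=R^{-2}\int_0^RR'^2S_0\,dR'$. By the second condition in (15), $\Gamma$ is supported in $\{A\ge3h,\ \frac1{64}\le\xi\le\frac12\}$. By (16), $|\Gamma|\le C$. Choose a profile $0\le\chi_2\le1$, independent of $Y$, that equals $1$ on this set. Apply Lemma 6 with
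$$N=\kappa^{-9/2},\qquad \Psi=-\beta\chi_2\sin Y_2,\qquad G=\mp2\beta\,\Gamma\cos Y_2,\qquad \Pi=0 .$$
Then $W=(\beta\chi_2\cos Y_2,0)$, $W\cdot\nabla_YG=0$ and $\langle W_1G\rangle=-\dot\lambda\Gamma$. So (20) cancels $\dot\lambda S_0e_\varphi$ exactly.

Since $\kappa/4\le\ell\le\kappa$ and $\int\beta^2dt=1$, the bounds (16), (19) and (21) give
$$\int\|\delta\nabla u'\|_0^2\,dt\le CN^2\kappa^{-2}=C\kappa^{-11},\qquad \int\|\mathcal R\|_*^2\,dt\le CN^{-2}\kappa^4=C\kappa^{13}.$$
The only other term in (14) is $p_ze_3$, for which $\int[p_z]^2dt\le Ch/\kappa$. Hence $\mathcal E(u)\approx0$.

### 5.7. The spring phases

Here the swirl has energy of order one, and we need a cancellation in the first term of (21). A cellular flow provides it.

**The cells.** Put $p_1=Y_1+Y_2$, $p_2=2(Y_1-Y_2)$ and $\Psi_+=\sin p_1\sin p_2$. Since $\Delta_Y\Psi_+=-10\Psi_+$, its velocity $W^+$ is a steady Euler flow with periodic pressure. Direct computation gives
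$$\langle W_1^+W_2^+\rangle=\tfrac34,\qquad W^+\cdot\nabla_Yp_1=4\sin p_1\cos p_2,\qquad W^+\cdot\nabla_Yp_2=-4\cos p_1\sin p_2 .$$

Let $\eta=\kappa^8$. Let $\Lambda$ be a $\pi$-periodic mean-zero sawtooth of slope $-1$, mollified at scale $\eta$, so that $1+\Lambda'$ is bounded by $C/\eta$ and supported within $\eta$ of $\pi\mathbb Z$. Set
$$\Xi_+=\tfrac12\Lambda(p_1)+\tfrac14\Lambda(p_2).$$
Since $Y_1=p_1/2+p_2/4$,
$$W^+\cdot\nabla_Y\Xi_++W_1^+=2\big(1+\Lambda'(p_1)\big)\sin p_1\cos p_2-\big(1+\Lambda'(p_2)\big)\cos p_1\sin p_2 .$$
This function is bounded and is supported on a set of measure $O(\eta)$. The shift of $Y$ by $(\pi/2,\pi/2)$ reverses $W^+$ and preserves $\Xi_+$, so $\langle W_1^+\Xi_+\rangle=0$.

Define $\Psi_-(Y)=-\Psi_+(Y_1,-Y_2)$ and $\Xi_-(Y)=\Xi_+(Y_1,-Y_2)$. For either sign $\iota$ we then have $|\Xi_\iota|\le C$ and
$$\begin{gathered}\langle W_1^\iota W_2^\iota\rangle=\tfrac34\iota,\qquad \langle W_1^\iota\Xi_\iota\rangle=0,\\ \langle|\nabla_Y\Xi_\iota|^2\rangle\le C/\eta,\qquad \langle|W^\iota\cdot\nabla_Y\Xi_\iota+W_1^\iota|^2\rangle\le C\eta.\end{gathered} \tag{24}$$

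**The stress.** Let
$$Q(\xi)=\int_0^\xi\big(2P-2\xi'P'-1\big)\,d\xi' .$$
By (15), $\int_0^1P=\frac14$. Hence $Q(1)=4\int_0^1P-1=0$. Define $\Sigma=-\frac12g\zeta R\,Q(\xi)/\xi$ in $\mathcal B$, and $\Sigma=0$ outside. Then $\Sigma$ is continuous, and in $\mathcal B$
$$|\Sigma|\le CR(1-\xi),\qquad R\le(A/\ell)^{1/2}. \tag{25}$$
By (18),
$$p_z-g\zeta\mathbf 1_{\mathcal B}+R^{-1}\partial_R(R\Sigma)=0\qquad\text{where }A\ge8h. \tag{26}$$
On the rest of $\mathcal B$ the left side is bounded, so it is $\approx0$ by (8).

**The oscillation.** Let $d(t)$ be the distance from $t$ to the endpoints of the phase. Put
$$m_\iota=\omega(\iota\Sigma/\kappa^7)\,\omega(d/h),\qquad \tilde m_\iota=\omega(2\iota\Sigma/\kappa^7)\,\omega(2d/h).$$
Then $\tilde m_\iota=1$ on the support of $m_\iota$, and the supports for opposite signs are disjoint. On these supports $|\Sigma|\ge\kappa^7/2$, so for large $n$, (25) gives
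$$R\ge\kappa^7/C,\qquad 1-\xi\ge\kappa^7\ell^{1/2}/C>2\theta,\qquad A\ge\kappa^{14}\ell/C>2h .$$
We may therefore apply Lemma 6 with
$$N=\kappa^{-4},\qquad \Psi=\sum_\iota m_\iota\sqrt{\tfrac43|\Sigma|}\;\Psi_\iota,\qquad G=k^{-1}\varpi\sum_\iota\tilde m_\iota\,\Xi_\iota ,$$
and with $\Pi$ the corresponding mean-zero Euler pressure.

By (24), $\langle W_1G\rangle=0$ and $\langle W_1W_2\rangle=(m_+^2+m_-^2)\Sigma$. Let $\Sigma'=\langle W_1W_2\rangle-\Sigma$. When $d\ge2h$ we have $|\Sigma'|\le2\kappa^7$, and always $|\Sigma'|\le C\kappa^{-1/2}$. Since $R^{-1}\partial_R(R\Sigma')=\operatorname{div}_X(\Sigma'e_r)$, the first bound in (7) gives
$$\int\|R^{-1}\partial_R(R\Sigma')e_3\|_*^2\,dt\le\int\|\Sigma'\|_0^2\,dt\le C\kappa^{14}.$$
Thus, by (26), the axial term in (20) cancels $(p_z-g\zeta\mathbf 1_{\mathcal B})e_3$ up to an error $\approx0$.

Finally, use (16), (24), $|\Sigma|\le C\ell^{-1/2}$ and $\kappa/2\le\ell\le1$ in (19) and (21):
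$$\|\delta\nabla u'\|_0^2\le C\big(k^2\ell^{-1/2}+\ell^2\eta^{-1}\big)+\mathcal O(\varepsilon)\le C\kappa^{-11},$$
$$\|\mathcal R\|_*^2\le Ck^{-2}\big(\ell^{3/2}\eta+k^{-2}\ell^4\big)+\mathcal O(\varepsilon)\le C\kappa^{16}.$$
Hence $\mathcal E(u)\approx0$ in the spring phases. Item 1 of Proposition 4 is now proved in all five phases.

### 5.8. Continuity, energy and matching

The fields $u'$ and the flip field vanish near the endpoints of their phases. Since $\ell\in C^1$ and $\lambda$ is continuous, $u$ is continuous in time.

For item 2, use (13). The fields $u'$ and the horizontal part of the flip field are $\mathcal O(\varepsilon)$. Up to $o(1)$ in $\|\cdot\|_0$, the axial velocity is
$$(\dot\ell y_3+j\ell^{-1}y_1)\mathbf 1_{\mathcal B},$$
because the cut-offs change this bounded function only on sets of measure $o(1)$. We have $\int_{|y|<1}y_i^2\,dy=4\pi/15$, and
$$\|S_0\|_0^2=\pi g\ell\int_{-1}^1A^2\,d\zeta\int F_\pm^2\,d\xi+o(1)=\frac{4\pi}{15}\,2g\ell+o(1).$$
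With $\lambda=0$ in the flip phase, the identities of Section 5.1 give
$$\|u\|_0^2=\frac{4\pi}{15}\big(\dot\ell^2+j^2\ell^{-2}+2\lambda^2g\ell\big)+o(1)=\frac{4\pi}{15}+o(1).$$

For item 3, at $t=\pm T_\pm$ we have $\dot\ell=0$ and $g\ell=\frac12$. So $w=0$ and $u=S_0e_\varphi$. Now let $r$ and $x_3$ be physical coordinates, and put $a_n=L_n\delta_n$ and $A=1-x_3^2/L_{n+1}^2$. The final state of cycle $n$ is
$$U_n\sqrt q\,\sqrt{A/2}\;F\Big(\frac{q\,r^2}{2a_n^2A}\Big)\,\omega\Big(\frac A{4h_{n+1}}\Big)e_\varphi .$$
By definition $U_n\sqrt q=U_{n+1}$. The identity $U_n^2a_n^2L_n=1$ gives $q/(2a_n^2)=a_{n+1}^{-2}$. So this is exactly the initial state of cycle $n+1$.

This proves Proposition 4, and with it Theorems 3 and 2. ∎
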